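# An elementary proof of dimension reduction for $C(X)\otimes\mathcal Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikuisis and Winter proved that $A\otimes\mathcal Z$ has decomposition rank at most two whenever $A$ is locally approximated by hereditary subalgebras of algebras $C(X,\mathcal K)$. We give a short, elementary proof, which yields the optimal bound one. The dimension reduction comes from tensor powers of a single path of matrices that runs from $-h$ to $h$ with almost constant absolute value.

## 1. Introduction

Write $\mathcal Z$ for the Jiang–Su algebra and $\mathcal K$ for the compact operators. A completely positive contractive (c.p.c.) map has *order zero* if it preserves orthogonality of positive elements. A C\*-algebra $A$ has *decomposition rank* $\operatorname{dr}A\le n$ [KW] if, on every finite set, $\mathrm{id}_A$ can be approximated arbitrarily well in norm by a composition of c.p.c. maps
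$$A\xrightarrow{\ \psi\ }F^{(0)}\oplus\dots\oplus F^{(n)}\xrightarrow{\ \varphi\ }A,$$
where each $F^{(i)}$ is finite dimensional and each $\varphi|_{F^{(i)}}$ has order zero. The indices $i$ are called *colours*.

**Theorem.** *Let $A$ be a C\*-algebra that is locally approximated by hereditary subalgebras of C\*-algebras $C(X,\mathcal K)$, with $X$ compact Hausdorff. Then*
$$\operatorname{dr}(A\otimes\mathcal Z)\le 1 .$$
*In particular, every $\mathcal Z$-stable AH algebra has decomposition rank at most one.*

The hypothesis means that every finite subset of $A$ lies within any prescribed distance of a C\*-subalgebra isomorphic to such a hereditary subalgebra. We do not assume that $A$ is separable, unital or simple. The bound is attained for $A=\mathbb C$, because separable algebras of decomposition rank zero are AF [KW] and $\mathcal Z$ is not AF.

### Previous results

Tikuisis and Winter [TW, Theorem 4.1] proved the theorem with the bound two. Their proof uses quasidiagonality of the cone over $\mathcal O_2$ [V, K], the Kirchberg–Rørdam dimension reduction theorem for $C(X,\mathcal O_2)$ [KR], and Dadarlat's triviality theorem for continuous fields [D]. These are combined by a gluing construction in a sequence algebra.

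Elliott, Niu, Santiago and Tikuisis [ENST] extended the bound two to $\mathcal Z$-stable locally subhomogeneous algebras. They used [TW] as an input and left open whether two is optimal.

A recent preprint of OpenAI [O] proves that $A\otimes\mathcal Z$ has nuclear dimension at most one for every separable nuclear $A$. It uses extended traces, Cuntz comparison in relative commutants of ultrapowers, and a uniqueness theorem from [BBSTWW]. Combined with [TW, Proposition 3.2] and the last step of the proof of [TW, Theorem 4.1], that result also gives the bound one above.

### What is new

The contribution of this paper is the proof. For any finite open cover of a compact Hausdorff space, we construct a two-coloured $\mathcal Z$-valued approximate partition of unity directly from matrices. The construction uses sorting of diagonal entries, tensor products and continuous functional calculus. It needs no purely infinite algebras, quasidiagonality, sequence algebras, comparison theory or uniqueness theorems for positive elements. We use no result from [TW], [ENST] or [O].

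Let $h$ be a large matrix with eigenvalues evenly spread over $[0,1]$. There are three steps.

1. One can move from $-h$ to $h$ through self-adjoint matrices whose absolute value stays close to $h$ (Lemma 2).
2. Tensor products of the positive and negative parts of this path split a matrix of the same kind, approximately, into orthogonal pieces subordinate to any given cover (Lemma 3).
3. Two order zero images of such a matrix add up to almost $1_{\mathcal Z}$ (Lemma 4).

Some ideas are borrowed. Treating one coordinate in each tensor factor, and passing from partitions of unity to decomposition rank as in Section 4, follow [TW]. Using a positive contraction $h$ and its complement $1-h$ as two colours is familiar from [SWW] and [BBSTWW].

### Standard facts used

Let
$$Z_{k,l}=\{f\in C([0,1],M_k\otimes M_l): f(0)\in M_k\otimes 1_l,\ f(1)\in 1_k\otimes M_l\}$$
be the dimension drop algebra. Besides Arveson's extension theorem, we use the following facts, all of which are also used in [TW].

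* **(F1)** $\mathcal Z$ is the closure of an increasing union of dimension drop algebras [JS]. If $k$ and $l$ are coprime, then $Z_{k,l}$ embeds unitally in $\mathcal Z$ (see [R, Proposition 2.2]).
* **(F2)** There are \*-homomorphisms $\sigma_n:\mathcal Z\otimes\mathcal Z\to\mathcal Z$ with $\sigma_n(z\otimes 1)\to z$ for all $z\in\mathcal Z$ [JS, Theorems 7.6 and 8.7].
* **(F3)** A c.p.c. order zero map from a finite dimensional C\*-algebra to a quotient $B/I$ lifts to a c.p.c. order zero map into $B$. This is projectivity of cones over finite dimensional algebras ([L]; see [KW, Remark 2.4]).

### Notation

We identify $M_k\otimes M_l$ with $M_{kl}$ using the lexicographic order. Thus $\operatorname{diag}(\lambda_1,\dots,\lambda_k)\otimes 1_l$ repeats each $\lambda_i$ exactly $l$ times in succession. Put
$$h_k=\operatorname{diag}\bigl(\tfrac1k,\tfrac2k,\dots,\tfrac kk\bigr)\in M_k .$$
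For a real diagonal matrix $d$, let $d^\uparrow$ be the diagonal matrix with the same entries in nondecreasing order. If $d\le d'$, then $d^\uparrow\le (d')^\uparrow$. For self-adjoint $c$, we write $c^+$ and $c^-$ for its positive and negative parts, so that $c^+c^-=0$ and $|c|=c^++c^-$.

## 2. One colour

A path of diagonal matrices can be sorted continuously, provided we may pause when two entries cross.

**Lemma 1.** *Let $d:[0,1]\to M_k$ be a continuous, piecewise affine path of real diagonal matrices. Then*
$$W_d=\{(s,u)\in[0,1]\times U(k):\ u\,d(s)\,u^*=d(s)^\uparrow\}$$
*is path connected.*

*Proof.* The fibre of $W_d$ over $s$ is a coset of the unitary group of the finite dimensional C\*-algebra $\{d(s)\}'$, so it is path connected. Cut $[0,1]$ into finitely many closed intervals on which no difference of two diagonal entries changes sign. On each such interval $I$, a single permutation matrix $u_I$ sorts every $d(s)$. The segments $I\times\{u_I\}\subset W_d$ join all the fibres together. ∎

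**Lemma 2.** *For every $n$ there is a continuous path $c:[0,1]\to M_n$ of self-adjoint contractions with*
$$c(0)=-h_n,\qquad c(1)=h_n,\qquad \bigl\|\,|c(t)|-h_n\bigr\|\le \tfrac1n\quad\text{for all }t .$$

*Proof.* Let $e(s)$ be the diagonal path from $-h_n$ to $h_n$ that moves one entry at a time, the $k$th entry moving affinely from $-k/n$ to $k/n$. Put $d(s)=|e(s)|$.

Each $d(s)$ is obtained from $h_n$ by lowering one entry $k/n$ to a value in $[0,k/n]$. Hence
$$h_n-\tfrac1n\ \le\ \tfrac1n\operatorname{diag}(0,1,\dots,k-1,k+1,\dots,n)\ \le\ d(s)^\uparrow\ \le\ h_n .$$
By Lemma 1 there is a path $(s(t),u(t))$ in $W_d$ from $(0,1_n)$ to $(1,1_n)$. Set $c(t)=u(t)\,e(s(t))\,u(t)^*$. This path has the required endpoints, and $|c(t)|=d(s(t))^\uparrow$. ∎

The next lemma is where the dimension of the base space disappears.

**Lemma 3.** *Let $U_1,\dots,U_m$ be an open cover of a compact Hausdorff space $Y$, and let $\delta>0$. For arbitrarily large $p$ there are pairwise orthogonal positive elements $b_1,\dots,b_m\in C(Y,M_p)$ such that $b_j$ vanishes outside $U_j$ and*
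$$\Bigl\|\sum_{j=1}^m b_j-h_p\Bigr\|<\delta .$$

*Proof.* Choose continuous functions $f_j:Y\to[0,1]$ such that $f_j$ vanishes outside $U_j$ and $\max_j f_j(y)=1$ for all $y$. For example, divide a partition of unity by its pointwise maximum. For $n\ge1$, let $c$ be the path from Lemma 2, and put $c_j=c\circ f_j$ and $p=n^m$.

*Step 1: splitting $h_n^{\otimes m}$.* Taking tensor products pointwise on $Y$, define positive contractions
$$x_j=c_1^-\otimes\dots\otimes c_{j-1}^-\otimes c_j^+\otimes|c_{j+1}|\otimes\dots\otimes|c_m|\ \in\ C(Y,M_p).$$
If $i<j$, then $x_ix_j=0$, because their $i$th factors are $c_i^+$ and $c_i^-$. Outside $U_j$ we have $c_j=-h_n$, so $x_j$ vanishes there.

Since $c_j^+=|c_j|-c_j^-$, the sum telescopes:
$$x:=\sum_j x_j=|c_1|\otimes\dots\otimes|c_m|\ -\ c_1^-\otimes\dots\otimes c_m^- .$$
The last term is zero, because at each point of $Y$ some $c_j$ equals $h_n$. Therefore
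$$\|x-h_n^{\otimes m}\|\le m/n. \tag{1}$$

*Step 2: spreading the eigenvalues evenly.* For $r\in\mathbb R$, let $G(r)$ be the Lebesgue measure of
$$\{t\in[0,1]^m: t_1t_2\cdots t_m\le r\}.$$
The level sets of the product have measure zero. So $G:\mathbb R\to[0,1]$ is nondecreasing and uniformly continuous, and $G(0)=0$. Note that $G$ does not depend on $n$.

Choose a permutation matrix $w$ with $w\,h_n^{\otimes m}w^*=\operatorname{diag}(\mu_1,\dots,\mu_p)$ and $\mu_1\le\dots\le\mu_p$. Divide $[0,1]^m$ into $p$ cubes of side $1/n$. They can be numbered so that the maximum of $t_1\cdots t_m$ on the $k$th cube is $\mu_k$. The minimum on that cube is at least $\mu_k-m/n$. Thus the product is at most $\mu_k$ on the first $k$ cubes and at least $\mu_k-m/n$ on the others. This gives
$$G(\mu_k-m/n)\le k/p\le G(\mu_k).$$
By uniform continuity of $G$,
$$\|w\,G(h_n^{\otimes m})\,w^*-h_p\|\longrightarrow0\qquad(n\to\infty). \tag{2}$$

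Put $b_j=w\,G(x_j)\,w^*$. Since $G(0)=0$, these positive elements are pairwise orthogonal, $b_j$ vanishes outside $U_j$, and $\sum_jb_j=w\,G(x)\,w^*$. Approximating $G$ uniformly on $[0,1]$ by polynomials, we see from (1) that $\|G(x)-G(h_n^{\otimes m})\|\to0$. Together with (2), this proves the required estimate for all large $n$. ∎

## 3. Two colours

Let $J_k\in M_k$ be the permutation matrix that reverses the order of the basis. Then
$$h_k+J_kh_kJ_k=\bigl(1+\tfrac1k\bigr)1_k,\qquad J_{kl}=J_k\otimes J_l=J_l\otimes J_k. \tag{3}$$
So the families $(b_j)$ and $(J_pb_jJ_p)$ already form a two-coloured approximate partition of unity with values in $M_p$. To replace $M_p$ by $\mathcal Z$, we sort once more.

**Lemma 4.** *For every $p\ge2$ there are c.p.c. order zero maps $\alpha_0,\alpha_1:M_p\to\mathcal Z$ with*
$$\|\alpha_0(h_p)+\alpha_1(h_p)-1\|\le 3/p .$$

*Proof.* Let $q=p+1$ and
$$E=\{f\in C([0,1],M_{pq}):\ f(0)\in M_q\otimes1_p,\ f(1)\in M_p\otimes 1_q\}.$$
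Some unitary in $M_{pq}$ conjugates $1_q\otimes M_p$ onto $M_p\otimes1_q$. Conjugation by a unitary path from $1$ to this unitary shows that $Z_{q,p}\cong E$. By (F1), it therefore suffices to construct the two maps into $E$.

For $s\in[0,1]$, define a c.p.c. order zero map
$$\theta_s:M_p\to M_p\otimes M_q,\qquad \theta_s(x)=x\otimes\operatorname{diag}(s,1,\dots,1),$$
and put $d(s)=\theta_s(h_p)$. The map $\theta_0$ is the sum of $p$ copies of the identity representation and a $p$-dimensional zero representation. So there is a unitary $v$ with
$$v\,\theta_0(x)\,v^*=(0\oplus x)\otimes1_p\in M_q\otimes 1_p\qquad(x\in M_p).$$
At the other end, $\theta_1(x)=x\otimes1_q$.

Both $(0\oplus h_p)\otimes1_p$ and $h_p\otimes 1_q$ have nondecreasing entries, so $(0,v)$ and $(1,1_{pq})$ lie in $W_d$. By Lemma 1 they are joined by a path $(s(t),u(t))$ in $W_d$. Then
$$\alpha_0(x)(t)=u(t)\,\theta_{s(t)}(x)\,u(t)^*$$
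defines a c.p.c. order zero map $\alpha_0:M_p\to E$, and $\alpha_0(h_p)(t)=d(s(t))^\uparrow$.

The $k$th entries of $d(0)^\uparrow$ and $d(1)^\uparrow$ are $(\lceil k/p\rceil-1)/p$ and $\lceil k/q\rceil/p$, respectively. Since $d(0)\le d(s)\le d(1)$, we obtain
$$h_{pq}-\tfrac1p\ \le\ d(0)^\uparrow\ \le\ d(s)^\uparrow\ \le\ d(1)^\uparrow\ \le\ h_{pq}+\tfrac1p .$$
Hence $\|\alpha_0(h_p)(t)-h_{pq}\|\le1/p$ for all $t$.

By the second identity in (3), conjugation by $J_{pq}$ preserves both boundary conditions of $E$. Thus $\alpha_1(x)=J_{pq}\,\alpha_0(x)\,J_{pq}$ is also a c.p.c. order zero map into $E$. By the first identity in (3),
$$\|\alpha_0(h_p)+\alpha_1(h_p)-1\|\le\frac2p+\frac1{pq}\le\frac3p .\qquad ∎$$

**Proposition 5.** *Let $U_1,\dots,U_m$ be an open cover of a compact Hausdorff space $Y$, and let $\varepsilon>0$. There are positive elements $a_{ij}\in C(Y,\mathcal Z)$, for $i=0,1$ and $j=1,\dots,m$, such that:*

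1. *for each $i$, the elements $a_{i1},\dots,a_{im}$ are pairwise orthogonal;*
2. *$a_{ij}$ vanishes outside $U_j$;*
3. *$1-\varepsilon\le\sum_{i,j}a_{ij}\le1$.*

*Proof.* Put $\delta=\varepsilon/6$. Take $b_1,\dots,b_m$ from Lemma 3 with $p\ge\max(2,3/\delta)$, and take $\alpha_0,\alpha_1$ from Lemma 4. Then
$$\Bigl\|\sum_{i,j}\alpha_i\circ b_j-1\Bigr\|\le2\delta+3/p\le3\delta .$$
The elements $a_{ij}=(1+3\delta)^{-1}\,\alpha_i\circ b_j$ have the three properties. ∎

## 4. Proof of the theorem

It remains to patch local approximations together using Proposition 5.

**Lemma 6.** *Let $Y$ be compact Hausdorff, and let $B\subset C(Y,\mathcal K)$ be a C\*-subalgebra closed under multiplication by $C(Y)$. Let $\mathcal F\subset B$ be a finite set of contractions, and let $\varepsilon>0$. There are a finite dimensional C\*-algebra $F$ and c.p.c. maps*
$$B\xrightarrow{\ \psi\ }F\oplus F\xrightarrow{\ \varphi\ }B\otimes\mathcal Z$$
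*such that $\varphi$ has order zero on each copy of $F$, and $\|\varphi\psi(b)-b\otimes1\|\le3\varepsilon$ for all $b\in\mathcal F$.*

*Proof.* Fix $y\in Y$. The fibre $B_y=\{b(y):b\in B\}$ is a C\*-subalgebra of $\mathcal K$, so it has an approximate unit of finite rank projections. Choose such a projection $e_y\in B_y$ with $\|e_yb(y)e_y-b(y)\|<\varepsilon$ for all $b\in\mathcal F$. The algebra $F_y=e_yB_ye_y$ is finite dimensional, possibly zero. Define $\psi_y:B\to F_y$ by $\psi_y(b)=e_yb(y)e_y$.

By (F3), the inclusion $F_y\subset B_y$ lifts to a c.p.c. order zero map $\varphi_y:F_y\to B$. The set
$$U_y=\bigl\{y'\in Y:\ \|(\varphi_y\psi_y(b)-b)(y')\|<\varepsilon\text{ for all }b\in\mathcal F\bigr\}$$
is an open neighbourhood of $y$. Choose a finite subcover, and denote the corresponding data by $U_j,F_j,\psi_j,\varphi_j$ for $j=1,\dots,m$. Let $(a_{ij})$ be given by Proposition 5.

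Regard $B\otimes\mathcal Z$ as a subalgebra of $C(Y,\mathcal K\otimes\mathcal Z)$. For $b\in B$ and $a\in C(Y,\mathcal Z)$, let $b\odot a$ be the function $y\mapsto b(y)\otimes a(y)$. It belongs to $B\otimes\mathcal Z$. Indeed, $b\odot(f\otimes z)=fb\otimes z$ for $f\in C(Y)$ and $z\in\mathcal Z$, and the elements $f\otimes z$ span a dense subspace of $C(Y,\mathcal Z)$.

Put $F=\bigoplus_jF_j$ and define
$$\psi(b)=\bigl(\psi_j(b)\bigr)_{i,j},\qquad \varphi\bigl((x_{ij})_{i,j}\bigr)=\sum_{i,j}\varphi_j(x_{ij})\odot a_{ij}.$$
The map $\psi$ is c.p.c. The map $\varphi$ is completely positive, and it is contractive because $\varphi(1)(y)\le1\otimes\sum_{i,j}a_{ij}(y)\le1$ for all $y$. It has order zero on each copy of $F$, because each $\varphi_j$ has order zero and $a_{i1},\dots,a_{im}$ are pairwise orthogonal.

Finally, for $b\in\mathcal F$,
$$\varphi\psi(b)-b\otimes1=\sum_{i=0}^1\sum_{j=1}^m\bigl(\varphi_j\psi_j(b)-b\bigr)\odot a_{ij}\ +\ b\odot\Bigl(\sum_{i,j}a_{ij}-1\Bigr).$$
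Each term $T_{ij}$ of the double sum has norm at most $\varepsilon$, since $a_{ij}$ is a contraction vanishing outside $U_j$. For $j\ne k$ we have $T_{ij}^*T_{ik}=T_{ij}T_{ik}^*=0$, so each of the two inner sums has norm at most $\varepsilon$. The last term also has norm at most $\varepsilon$. ∎

**Proof of the Theorem.** Let $\mathcal F\subset A\otimes\mathcal Z$ be a finite set of contractions, and let $\varepsilon>0$. By the hypothesis and (F1), after an arbitrarily small perturbation we may assume that
$$\mathcal F\subset B:=H\otimes Z_{k,l}\subset A\otimes\mathcal Z,$$
where $H\subset A$ is isomorphic to a hereditary subalgebra of some $C(X,\mathcal K)$.

Being hereditary, $H$ is closed under multiplication by $C(X)$: we have $0\le fb\le\|f\|\,b$ for $f\in C(X)_+$ and $b\in H_+$. Also $Z_{k,l}$ is closed under multiplication by $C([0,1])$. So, with $Y=X\times[0,1]$, the algebra $B$ is a subalgebra of $C(Y,\mathcal K\otimes M_{kl})\cong C(Y,\mathcal K)$ that is closed under multiplication by $C(Y)$. Let $F,\psi,\varphi$ be given by Lemma 6.

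By Arveson's theorem, $\psi$ extends to a c.p.c. map $\tilde\psi:A\otimes\mathcal Z\to F\oplus F$. By (F2), there is a \*-homomorphism $\sigma:\mathcal Z\otimes\mathcal Z\to\mathcal Z$ with
$$\|(\mathrm{id}_A\otimes\sigma)(b\otimes1)-b\|<\varepsilon\qquad(b\in\mathcal F).$$
The map $\tilde\varphi=(\mathrm{id}_A\otimes\sigma)\circ\varphi:F\oplus F\to A\otimes\mathcal Z$ is c.p.c. and has order zero on each copy of $F$. Moreover, $\|\tilde\varphi\tilde\psi(b)-b\|<4\varepsilon$ for $b\in\mathcal F$. Hence $\operatorname{dr}(A\otimes\mathcal Z)\le1$.

For the last assertion, recall that an AH algebra is an inductive limit of corners $P\,C(X,\mathcal K)\,P$, with $P$ a projection and $X$ not necessarily connected. The image of such a corner in the limit is isomorphic to its restriction to a closed subset of $X$, which is again such a corner. So AH algebras satisfy the hypothesis of the theorem. ∎

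**Remark.** Elliott, Niu, Santiago and Tikuisis show that a bound of one for the algebras $C(X)\otimes\mathcal Z$ implies the same bound for all $\mathcal Z$-stable locally subhomogeneous C\*-algebras (see [ENST, Introduction]). With their reduction, the proof above therefore gives decomposition rank at most one for that larger class too.
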